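# Wood's axioms for fields with operators: a counterexample, a sharpening, and a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Gogolok's *Model theory of derivations of the Frobenius map revisited* states that Wood's one-variable axioms axiomatize the existentially closed fields with a derivation of $\mathrm{Fr}^n$. We show that this is false for every $p$ and every $n\ge1$, and that no bounded number of existential variables suffices. We then prove stronger forms of what is true. The inequation in Wood's axioms is redundant, even for $\mathrm{DCF}_p$, and monic equations suffice. A corrected scheme without inequations axiomatizes the model companion for derivations of Frobenius and for all infinitesimal $\mathcal B$-operators. Among all $\mathcal B$-operators, derivations of Frobenius are the only ones for which one variable does not suffice. In particular, ACFA has one-variable axioms.

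## 1. Introduction

Let $p$ be a prime, $n\ge 0$ and $q=p^n$. A *$\mathrm{Fr}^n$-derivation* on a field $K$ of characteristic $p$ is an additive map $\partial$ with
$$\partial(xy)=x^q\partial y+y^q\partial x.$$
The field $K$ is *strict* if its field of constants $K^\partial=\ker\partial$ equals $K^p$. Write $K\{X\}=K[X,X',X'',\dots]$. The *separant* of $f\in K\{X\}$ of order $m$ is its partial derivative with respect to $X^{(m)}$. *Wood's axioms* are strictness together with the following scheme.

> **(W)** If $f\in K\{X\}$ has order $m\geq 0$ and nonzero separant, and $g\ne0$ has order $<m$, then $f(a)=0\neq g(a)$ for some $a\in K$.

We work in the language of rings with symbols for the operators. A field with operators is *$r$-existentially closed* ($r$-e.c.) if every quantifier-free formula over it in $r$ variables that is solvable in an extension is solvable in the field itself. It is *e.c.* if this holds for all $r$. A *$\forall\exists^r$ sentence* has the form $\forall\bar u\,\exists x_1\dots x_r\,\varphi$ with $\varphi$ quantifier-free. An $r$-e.c. field satisfies every $\forall\exists^r$ sentence that holds in all e.c. fields.

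### Previous results

Wood [W] proved that for $n=0$ her axioms define the e.c. fields, that is, the theory $\mathrm{DCF}_p$. Blum [B] had given the analogous axioms for $\mathrm{DCF}_0$. Ino and León Sánchez [IL] showed that (W) alone axiomatizes separably differentially closed fields.

For $n\ge1$, Kowalski [K] constructed the model companion $\mathrm{Fr}^n\text{-}\mathrm{DCF}_p$ using geometric axioms. Gogolok [G, Theorem 3.12] stated that Wood's axioms also axiomatize it. (Numbering refers to the arXiv version.) He asked whether one-variable axioms exist for other operators, such as $B$-operators [G, Question 3.8], and considered this unlikely for ACFA [G, Remark 3.9]. For $B$-operators and the more general $\mathcal B$-operators, the axiomatizations in [MS, BHKK, GK] and in the recent paper [G2] are geometric and use arbitrarily many variables.

### New results

The theorem of [G] cannot be strengthened as it stands, because it is false.

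**Theorem A.** *Let $n,r\ge1$. Every $\mathrm{Fr}^n$-differential field has an extension that is $r$-e.c. but not $(r+1)$-e.c. Hence $\mathrm{Fr}^n\text{-}\mathrm{DCF}_p$ has no $\forall\exists^r$ axiomatization for any $r$. In particular, Wood's axioms do not axiomatize it.*

Next we simplify Wood's scheme.

> **(M)** Every $f\in K\{X\}$ of order $m\geq0$ that is monic in $X^{(m)}$ and has nonzero separant has a zero in $K$.

**Theorem B.** *Let $n\ge0$. In any $\mathrm{Fr}^n$-differential field of characteristic $p$, (M) is equivalent to (W). Such a field is $1$-e.c. if and only if it is strict and satisfies (M). In particular, for $n=0$, (M) axiomatizes separably differentially closed fields, and (M) with strictness axiomatizes $\mathrm{DCF}_p$.*

This is special to positive characteristic. If $H$ is a maximal Hardy field, then every nonconstant differential polynomial over $H[i]$ has a zero in $H[i]$ [ADH, Introduction]. Yet $y''+y=0$ has no nonzero solution there.

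To state the corrected theorem in general, we recall the framework of [GK]. Fix a field $k$ of any characteristic. A *coordinate $k$-algebra scheme* $\mathcal B$ gives, for each $k$-algebra $R$, a commutative ring $\mathcal B(R)$ with additive group $R^{1+\ell}$. The first projection $\pi:\mathcal B(R)\to R$ is a ring homomorphism, and it has a distinguished section $\iota$ that is also a ring homomorphism. The multiplication and $\iota$ are given by fixed polynomials over $k$. We assume $\ell\ge1$.

A *$\mathcal B$-field* is a field $K\supseteq k$ with a ring homomorphism $e:K\to\mathcal B(K)$ such that $\pi e=\mathrm{id}$ and $e|_k=\iota|_k$. We write
$$e(x)=\iota(x)+(0,\partial_1x,\dots,\partial_\ell x).$$
The language contains the $\partial_i$ and constants for $k$. Examples include tuples of noncommuting derivations or endomorphisms, $\mathrm{Fr}^n$-derivations, and $B$-operators, for which $\mathcal B(R)=R\otimes_kB$.

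Call $\mathcal B$ *infinitesimal* if every $z\in\ker\pi$ satisfies $z^p=0$ (in characteristic $p$) or is nilpotent (in characteristic $0$). Put $K^\partial=\bigcap_i\ker\partial_i$. In characteristic $p$, *strict* again means $K^\partial=K^p$. In characteristic $0$, every $\mathcal B$-field counts as strict.

Consider the following two schemes, in which $f_Y$ denotes a partial derivative.

> **(S)** Let $r\ge1$ and $f,P_{ij}\in K[X_1,\dots,X_r,Y]$, with $f_Y\ne0$. There is $x\in K^r$ such that
> $$f(x,\partial_1x_1)=0,\qquad \partial_ix_j=P_{ij}(x,\partial_1x_1)\quad\text{for all }(i,j)\ne(1,1).$$

> **(S¹)** Let $m\geq1$. Let $\nabla x$ list all words of length $<m$ in $\partial_1,\dots,\partial_\ell$, applied to $x$. Let $f,P_\theta\in K[\bar X,Y]$, with $f_Y\ne0$. There is $x\in K$ such that
> $$f(\nabla x,\partial_1^mx)=0,\qquad \theta x=P_\theta(\nabla x,\partial_1^mx)\quad\text{for all words }\theta\ne\partial_1^m\text{ of length }m.$$

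Neither scheme involves inequations, irreducibility or prolongations. For $\ell=1$, (S¹) is Wood's scheme in positive order with $g=1$.

**Theorem C.** *Let $\mathcal B$ be infinitesimal. A $\mathcal B$-field is e.c. if and only if it is strict and satisfies (S). This applies in particular to $\mathrm{Fr}^n\text{-}\mathrm{DCF}_p$. If $\ell\ge2$, then (S) can be replaced by the one-variable scheme (S¹).*

Finally, call $\mathcal B$ *exceptional* if $\ell=1$, the characteristic is positive, and its operators are the $\mathrm{Fr}^n$-derivations vanishing on $k$, for some $n\ge1$.

**Theorem D.** *Let $\mathcal B$ be any coordinate $k$-algebra scheme. If $\mathcal B$ is not exceptional, then every $1$-e.c. $\mathcal B$-field is e.c., and the model companion, whenever it exists, is $\forall\exists^1$-axiomatizable. This includes ACFA in every characteristic. If $\mathcal B$ is exceptional, both conclusions fail, even with $1$ replaced by any $r$.*

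Theorems C and D settle the question of one-variable axioms raised in [G] for all $\mathcal B$-operators.

### Basic facts

We use the following facts about $\mathrm{Fr}^n$-derivations.

**(F1)** They extend to new indeterminates with arbitrary values. They extend uniquely to fraction fields and to separable algebraic extensions [K]. They satisfy the chain rule
$$\partial(f(a))=f^\partial(a^q)+\sum_i f_{X_i}(a)^q\,\partial a_i,$$
where $f^\partial$ is obtained by applying $\partial$ to the coefficients of $f$.

**(F2)** If $K$ is strict and $L$ is an extension, then $K$ and $L^\partial$ are linearly disjoint over $K^p$. In particular, $L/K$ is separable. This is [G, Lemma 2.1], and it is reproved in Lemma 4.1 below.

## 2. Proof of Theorem A

In this section $n\ge1$, and all extensions are extensions of $\mathrm{Fr}^n$-differential fields.

### An invariant of extensions

Let $K\subseteq L$. In the module of Kähler differentials $\Omega_{L/K}$ we have $d(x^q)=0$, so
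$$d\,\partial(xy)=x^q\,d\,\partial y+y^q\,d\,\partial x.$$
Thus $x\mapsto d\,\partial x$ is a $K$-derivation into $\Omega_{L/K}$, where the scalar action is twisted by the $q$-th power map. By the universal property, there is a unique additive map $\phi:\Omega_{L/K}\to\Omega_{L/K}$ with
$$\phi(c\,dx)=c^q\,d\,\partial x.$$

Choose a perfect field $P\supseteq L$ and extend $\phi$ semilinearly to $V=P\otimes_L\Omega_{L/K}$. Since $P$ is perfect, $\phi$ maps subspaces to subspaces and satisfies rank–nullity. Define
$$\nu(L/K)=\dim_P\ker\phi.$$
This does not depend on $P$. Indeed, if $(\omega_i)$ is a basis of $\Omega_{L/K}$, then $\nu(L/K)$ is the dimension of the space of linear relations among the $\phi(\omega_i)$.

**Lemma 2.1.** *If $L$ is generated by $r$ elements as a differential field over $K$, then $\nu(L/K)\le r$.*

*Proof.* Let $c_1,\dots,c_r$ be generators. Let $V_N\subseteq V$ be the span of the $d\,\partial^ic_j$ with $i\le N$. Then $V=\bigcup_NV_N$ and $V_{N+1}=V_0+\phi(V_N)$. Hence
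$$\dim V_N\le\dim V_{N+1}\le r+\dim V_N-\dim(V_N\cap\ker\phi).$$
So $\dim(V_N\cap\ker\phi)\le r$ for all $N$. ∎

**Lemma 2.2.** *If $\nu(L/K)\le r$, then $L$ has a strict, separably closed extension $M$ with $\nu(M/K)\le r$.*

*Proof.* Separable algebraic extensions do not change $\nu$. The bound $\nu\le r$ is preserved by unions of chains, because differentials and kernels commute with directed colimits. By transfinite iteration, it therefore suffices to adjoin a $p$-th root of one constant $c\in L^\partial\setminus L^p$ without increasing $\nu$.

Extend $\partial$ to $L[U_0,U_1,\dots]$ by $\partial U_i=U_{i+1}$. The ideal $(U_0^p-c)$ is prime. It is also $\partial$-stable, since its generator is a constant. Let $L'=L(u_0,u_1,\dots)$ be the fraction field of the quotient, and choose $P\supseteq L'$. Put $N=P\,dc\subseteq V$. Since $d(U_0^p-c)=-dc$, we have
$$P\otimes_{L'}\Omega_{L'/K}=(V/N)\oplus\bigoplus_{i\ge0}P\,du_i .$$

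Here $\phi(N)=0$, both summands are $\phi$-stable, and $\phi$ is injective on the second summand. Its kernel on the first summand is $\phi^{-1}(N)/N$. This has dimension at most $\nu(L/K)$, because $\dim\phi^{-1}(N)\le\nu(L/K)+\dim N$. ∎

### A system that forces the invariant to be large

For parameters $a_1,\dots,a_s,b_1,\dots,b_s$, consider the system
$$\Sigma_s:\qquad \partial x_l=a_l+\sum_{j=1}^s b_j\,(x_j^p\,x_l)^q\qquad(1\le l\le s).$$
By (F1), it has a solution in an extension of any field containing the parameters.

**Lemma 2.3.** *Let $K$ be strict and separably closed. Let $a_1,\dots,a_s,b_1,\dots,b_s\in K$ be linearly independent over $K^q$. If an extension $M$ contains a solution $x\notin K^s$ of $\Sigma_s$, then $\nu(M/K)\ge s$.*

*Proof.* The equations give $\phi(dx_l)=0$ in $\Omega_{M/K}$. It suffices to show that $dx_1,\dots,dx_s$ are linearly independent.

By (F2), $M/K$ is separable, so $K$ and $M^q$ are linearly disjoint over $K^q$. Extend the $a_i,b_j$ to a basis of $K$ over $K^q$, and then to a basis $\mathcal E$ of $M$ over $M^q$. Define maps $D_\epsilon:M\to M$ by
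$$\partial y=\sum_{\epsilon\in\mathcal E}\epsilon\,D_\epsilon(y)^q .$$
Comparing coefficients in the additivity and twisted Leibniz rules shows that each $D_\epsilon$ is an ordinary derivation. By the choice of $\mathcal E$, each $D_\epsilon$ maps $K$ into $K$. With $\delta_{il}$ the Kronecker symbol, the system gives
$$D_{a_i}(x_l)=\delta_{il},\qquad D_{b_j}(x_l)=x_j^px_l .$$

Fix $i$ and $j$. Put $\Gamma_0=D_{a_i}$ and $\Gamma_{h+1}=[\Gamma_h,D_{b_j}]$. These are derivations of $M$ that preserve $K$. We claim that
$$\Gamma_h(x_l)=\delta_{il}\,x_j^{ph}\qquad(h\ge0).\tag{1}$$
Indeed, derivations kill $p$-th powers, so by induction
$$\Gamma_{h+1}(x_l)=\Gamma_h(x_j^px_l)-D_{b_j}(\delta_{il}x_j^{ph})=\delta_{il}\,x_j^{p(h+1)}.$$

Suppose that $\sum_lc_l\,dx_l=0$ in $\Omega_{M/K}$, with $c_l\in M$ and $c_i\ne0$. Then in $\Omega_{M/\mathbb F_p}$ there is a relation
$$\sum_lc_l\,dx_l=\sum_{t=1}^T m_t\,d\kappa_t,\qquad m_t\in M,\ \kappa_t\in K.$$
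Pair this relation with $\Gamma_h$. By (1),
$$c_i\,x_j^{ph}=\sum_tm_t\,\Gamma_h(\kappa_t)\in Km_1+\dots+Km_T\qquad\text{for all }h\geq0.$$
Thus the powers of $x_j^p$ span a finite-dimensional $K$-space, and $x_j$ is algebraic over $K$. Since $M/K$ is separable and $K$ is separably closed, $x_j\in K$. This holds for every $j$, a contradiction. ∎

### The construction

*Proof of Theorem A.* Put $s=r+1$, and let $F$ be the given field. By Lemma 2.2, we may assume that $F$ is strict. Adjoin differential indeterminates $a_1,\dots,a_s,b_1,\dots,b_s$, and let $K_0$ be the separable closure of the resulting field. The elements $d\,\partial^ha_i$ and $d\,\partial^hb_i$, for $h\ge0$, form a basis of $\Omega_{K_0/F}$. The map $\phi$ shifts this basis by $h\mapsto h+1$. We record three consequences.

1. *$K_0$ is strict.* If $\partial c=0$, then $\phi(dc)=0$, so $dc=0$ and $c\in FK_0^p$. Write $c=\sum_h\epsilon_hc_h^p$, where $(\epsilon_h)$ is a basis of $F$ over $F^p$ with $\epsilon_0=1$. By (F2), this basis is independent over $K_0^\partial$. Hence $c=c_0^p$.

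2. *The $a_i,b_j$ are linearly independent over $K^q$ in every extension $K$ of $K_0$.* They are independent over $K_0^q$, because their differentials are independent. Moreover, $K/K_0$ is separable by (F2).

3. *$\Sigma_s$ has no solution in $K_0$.* A solution would satisfy $\phi(dx_1)=da_1+\sum_j(x_j^px_1)^q\,db_j$. But the image of $\phi$ lies in the span of the basis vectors with $h\ge1$.

Call an extension of $K_0$ *good* if it is strict, is separably closed, and contains no solution of $\Sigma_s$. Then $K_0$ is good, and unions of chains of good fields are good.

Let $K$ be good. Suppose that a quantifier-free formula over $K$ in $r$ variables has a solution $c$ in some extension. By Lemmas 2.1 and 2.2, the differential field $K\langle c\rangle$ lies in a strict, separably closed field $M$ with $\nu(M/K)\le r<s$. By Lemma 2.3, every solution of $\Sigma_s$ in $M$ lies in $K^s$. So $M$ is good, and it contains a solution of the formula.

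Apply this step transfinitely to all such formulas over $K_0$, solving each one if it is still solvable in an extension of the current field. This gives a good field $K_1$. Repeat with $K_1$, and so on. The union $M_r=\bigcup_iK_i$ is good and $r$-e.c. It contains no solution of $\Sigma_{r+1}$, so it is not $(r+1)$-e.c.

Finally, $1$-e.c. fields satisfy Wood's axioms, by the easy direction of Theorem B. ∎

The sentence $\forall\bar a\,\bar b\,\exists\bar x\,\Sigma_s$ holds in $M_r$ for $s\le r$ and fails for $s=r+1$. So for $n\ge1$, Wood's axioms have infinitely many completions.

**Remark 2.4 (the error in [G]).** Let $\lambda_0$ be the inverse of Frobenius on $p$-th powers, and $0$ elsewhere. Lemma 3.4 of [G] asserts that, over a strict field, every satisfiable quantifier-free formula involving $\lambda_0$ is implied by a satisfiable one without $\lambda_0$ in the same variables.

This fails over $\mathbb F_p^{\rm alg}$ for the formula $\partial(\lambda_0(x))=1$. Any solution $a$ is a transcendental constant. Hence $a$ and $a^p$ satisfy the same quantifier-free formulas without $\lambda_0$. But $\partial(\lambda_0(a^p))=\partial a=0$. The quantifier elimination results in Section 2 of [G] do not use this lemma.

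## 3. Proof of Theorem B

Here $n\ge0$, and we write $z^{(i)}=\partial^iz$. The main step is a differential version of a device of Kedlaya [Ke] and Achinger [A]: adding large $p$-th powers makes an étale map to affine space finite. In our setting the coordinates must remain the successive derivatives of a single element.

**Proposition 3.1.** *Let $K$ satisfy (M). Let $A$ be a finitely generated $K$-domain of dimension $m$, with a $\mathrm{Fr}^n$-derivation extending that of $K$. Suppose that $\Omega_{A/K}$ is generated by $dz,\dots,dz^{(m-1)}$ for some $z\in A$. Then there is a $K$-algebra homomorphism $\rho:A\to K$ commuting with $\partial$.*

*Proof.* By (M) in order $0$, the field $K$ is separably closed. By (M) again, there are $t_0,\dots,t_{m-1}\in K$ with $t_j^{(j)}=1$. Then $t_j^{(i)}=0$ for $i>j$.

By Noether normalization, $A$ is finite over a polynomial subring $K[u_0,\dots,u_{m-1}]$. Choose monic equations for $z,\dots,z^{(m-1)}$ over this subring. Let $N\geq0$ bound the total degrees of their coefficients. Choose $Q>N$ divisible by $p$, and put
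$$y=z+\sum_{j<m}t_ju_j^Q.$$
The $u_j^Q$ are constants, so for $i<m$,
$$y^{(i)}=z^{(i)}+u_i^{Qq^i}+\sum_{j>i}t_j^{(i)}u_j^{Qq^i}.\tag{2}$$
Let $R=K[y,\dots,y^{(m-1)}]$. By (2), $dy^{(i)}=dz^{(i)}$ in $\Omega_{A/K}$. Hence $\Omega_{A/R}=0$.

We claim that $A$ is integral over $R$. Let $v$ be a valuation of $\operatorname{Frac}A$ that is nonnegative on $R$. In particular, $v$ is trivial on $K$. Suppose that $\mu=\min_jv(u_j)<0$, and let $i$ be the largest index with $v(u_i)=\mu$. The monic equation for $z^{(i)}$ gives
$$v(z^{(i)})\ge N\mu>Qq^i\mu.$$
So $u_i^{Qq^i}$ is the unique term of least value in (2). Then $v(y^{(i)})<0$, a contradiction. Therefore the $u_j$ lie in every valuation ring containing $R$. They are thus integral over $R$, and the claim follows.

It follows that $R$ is a polynomial ring in $y,\dots,y^{(m-1)}$. Since $\Omega_{A/R}=0$, the finite extension $\operatorname{Frac}A/\operatorname{Frac}R$ is separable. As $R$ is normal, the minimal polynomial of $y^{(m)}$ is a monic separable polynomial with coefficients in $R$. Regard it as a differential polynomial of order $m$. By (M), it has a zero $b\in K$.

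We obtain a $K$-homomorphism $R[y^{(m)}]\to K$ with $y^{(i)}\mapsto b^{(i)}$ for $i\le m$. By integrality, it extends to $\rho:A\to K^{\rm alg}$. The image $\rho(A)$ is a finite field extension of $K$, and $\Omega_{\rho(A)/K}$ is a quotient of $\Omega_{A/R}=0$. So $\rho(A)$ is separable over $K$, and hence equals $K$.

Finally, the map $\rho\partial-\partial\rho:A\to K$ is a derivation, where $a\in A$ acts on $K$ by multiplication by $\rho(a)^q$. It vanishes on $K$ and on $y,\dots,y^{(m-1)}$, and hence on $R$. Since $\Omega_{A/R}=0$, it is zero. ∎

Call an element $z$ of an extension of $K$ *regular* if, for some $m\geq0$, the elements $z,\dots,z^{(m-1)}$ are algebraically independent over $K$ and $z^{(m)}$ is separably algebraic over $K(z,\dots,z^{(m-1)})$.

**Corollary 3.2.** *Let $K$ satisfy (M), and let $z$ be regular over $K$. Every quantifier-free formula over $K$ satisfied by $z$ has a solution in $K$.*

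*Proof.* We may assume that the formula is $f_1=\dots=f_h=0\ne g$. Let $f$ be the irreducible relation among $z,\dots,z^{(m)}$, and let $s\neq0$ be the value of its separant at $z$. By the chain rule, $K[z,\dots,z^{(m)},1/s]$ is closed under $\partial$, so it contains $g(z)$. Its localization $A$ at $g(z)$ satisfies the hypotheses of Proposition 3.1. The element $\rho(z)$ is the required solution. ∎

The next lemma is essentially [G, Lemma 3.10]. We give a short proof valid for all $n\ge0$.

**Lemma 3.3.** *If $K$ is strict and $z$ satisfies a nonzero differential polynomial over $K$, then $z$ is regular.*

*Proof.* Let $m$ be least such that $z^{(m)}$ is algebraic over $E_0=K(z,\dots,z^{(m-1)})$. Put $E=E_0(z^{(m)})$, and let $f\in K[X_0,\dots,X_m]$ be the irreducible relation. By (F2), $E/K$ is separable, so some $f_{X_j}$ is nonzero. Take the largest such $j$, and put
$$H=KE^p(z,\dots,z^{(j-1)}).$$

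The variables $X_i$ with $i>j$ occur in $f$ only through $p$-th powers, and $f$ does not divide $f_{X_j}$. So $z^{(j)}$ is a simple root of a polynomial over $H$. It is also purely inseparable over $H$, so it lies in $H$.

Thus $H$ is closed under $\partial$ and contains $z$. Consequently $z^{(m)}\in H\subseteq E_0\big((z^{(m)})^p\big)$. This means that $z^{(m)}$ is separable over $E_0$. ∎

*Proof of Theorem B.* Let $f,g$ be as in (W). Some irreducible factor $f_0$ of $f$ has nonzero derivative with respect to $X^{(m)}$. Let $K(z_0,\dots,z_m)$ be the function field of $f_0=0$. By (F1), it carries a $\mathrm{Fr}^n$-derivation extending $\partial$, with $\partial z_i=z_{i+1}$ for $i<m$. Then $z_0$ is a regular solution of $f=0\ne g$. By Corollary 3.2, (M) implies (W). The converse is trivial.

The same construction shows that $1$-e.c. fields satisfy (W). They are also strict: if $c\in K^\partial\setminus K^p$, then $\partial$ extends to $K(c^{1/p})$ by $\partial(c^{1/p})=0$.

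Conversely, let $K$ be strict and satisfy (M). Let $z$ solve $f_1=\dots=f_h=0\ne g$ in an extension. If some $f_i$ is nonzero, apply Lemma 3.3 and Corollary 3.2. Otherwise, apply (W) to $X^{(m)}$ and $g$, with $m$ greater than the order of $g$. So $K$ is $1$-e.c.

The assertions for $n=0$ now follow from [IL] and [W]. ∎

## 4. Proof of Theorem C

We use one structural result, valid for every $\mathcal B$ [GK, §2.3].

**(F3)** If $k\subseteq P\subseteq P'$ and the fields $P,P'$ are perfect, then $\mathcal B(P)$ has dimension $\ell+1$ over $P$, acting through $\iota$. Moreover, the natural map $\mathcal B(P)\otimes_PP'\to\mathcal B(P')$ is an isomorphism.

In this section $\mathcal B$ is infinitesimal. Since $\ker\pi$ is a nil ideal, Hensel's lemma takes the following form.

**(H)** An element of $\mathcal B(R)$ is a unit if its image under $\pi$ is a unit. If $G\in\mathcal B(R)[T]$ and $u\in R$ is a root of $\pi G$ at which $(\pi G)'$ is a unit, then $G$ has exactly one root above $u$.

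In characteristic $p$ we also have $e(x^p)=\iota(x^p)$, so $p$-th powers are constants.

The following lemma and its method are due to Gogolok [G, §2].

**Lemma 4.1.** *Let $K\subseteq L$ be $\mathcal B$-fields of characteristic $p$, with $K$ strict. Then $K$ and $L^\partial$ are linearly disjoint over $K^p$. In particular, $L/K$ is separable.*

*Proof.* Otherwise, take $x_1,\dots,x_N\in L^\partial$ that are independent over $K^p$ and dependent over $K$, with $N$ minimal. By minimality, $x_1,\dots,x_{N-1}$ are independent over $K$. Their $p$-th powers are therefore constants independent over $K^p$, and hence over $K$, again by minimality. Iterating, we see that $x_1,\dots,x_{N-1}$ are independent over the perfect hull of $K$.

Write $x_N=\sum_{j<N}c_jx_j$ with $c_j\in K$. Applying $e-\iota$ gives
$$\sum_{j<N}\big(e(c_j)-\iota(c_j)\big)\,\iota(x_j)=0.$$
By (F3), applied to the perfect hulls of $K$ and $L$, each $c_j$ lies in $K^\partial=K^p$. This is a contradiction. ∎

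**Necessity.** Let $K$ be e.c. In characteristic $p$, if $c\in K^\partial\setminus K^p$, then $c^{1/p}\mapsto\iota(c^{1/p})$ extends $e$ to $K(c^{1/p})$. So $K$ is strict.

Given an instance of (S), choose an irreducible factor $f_0$ of $f$ with $(f_0)_Y\neq0$. Let $F=K(x,y)$ be the function field of $f_0=0$. Put $P_{11}=Y$, and prescribe $\partial_ix_j=P_{ij}(x,y)$ for all $i,j$. This defines a homomorphism $K[x]\to\mathcal B(F)$ extending $e$. By (H), it extends to $K(x)$ and then to $F$. So the instance is solvable in a $\mathcal B$-field extension, and hence in $K$.

**Sufficiency.** Let $K$ be strict and satisfy (S). Consider a quantifier-free formula over $K$ that is solvable in an extension $(L,e)$. Choose a satisfied disjunct, and add variables for its subterms and for inverses. We may then assume that it is a system of polynomial equations in $(a,\partial a)$, satisfied by a finite tuple $a$ from $L$. Here $\partial a$ lists all the $\partial_ia_j$.

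*Step 1: reduction to a finitely generated field.* Reductions of this kind also appear in [BHKK, G2]. Put $E=K(a)$ and $F=K(a,\partial a)$. By (H), $e(E)\subseteq\mathcal B(F)$. We extend $e|_E$ to a $\mathcal B$-operator $e':F\to\mathcal B(F)$.

In characteristic $0$, let $e'$ agree with $\iota$ on a transcendence basis of $F/E$, and apply (H).

In characteristic $p$, the map $e$ sends the field $F^p[E]$ into $\mathcal B(F)$, because it agrees with $\iota$ on $F^p$. Let $c_1,\dots,c_h$ be a $p$-basis of $F$ over $F^p[E]$. Then
$$F\cong F^p[E][T_1,\dots,T_h]/(T_1^p-c_1^p,\dots,T_h^p-c_h^p).$$
Since $\iota(c_i)^p=e(c_i^p)$, we can put $e'(c_i)=\iota(c_i)$.

In both cases $a$ still solves the system in $(F,e')$. From now on we use these operators on $F$. The extension $F/K$ is separable, by Lemma 4.1 in characteristic $p$.

*Step 2: a presentation without denominators.* Write $F=K(x,w)$, where $x=(x_2,\dots,x_r)$ is a separating transcendence basis, possibly empty. We can take the primitive element $w$ to be integral over $K[x]$. Let $G\in K[x][T]$ be its minimal polynomial, of degree $D$. Choose $0\ne\Delta\in K[x]$ such that
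$$A=K[x,w,1/\Delta]$$
contains $a$, all $\partial_ix_j$, all $\partial_iw$, and $1/G'(w)$. By (H), $e'(\Delta)$ is a unit of $\mathcal B(A)$. Hence $e'(A)\subseteq\mathcal B(A)$.

Put $y=w+1/\Delta$. Multiplying the equation $G(y-1/\Delta)=0$ by $\Delta^{D-1}$ shows that $1/\Delta\in K[x,y]$. Hence
$$A=K[x,y]\cong K[X_2,\dots,X_r,Y]/(f)$$
for an irreducible polynomial $f$. Since $y$ is separable over $K(x)$, we have $f_Y\ne0$.

*Step 3: specialization.* For $j\ge2$, choose polynomials $P_{ij}$ with $\partial_ix_j=P_{ij}(x,y)$. For $i\ge2$, put $P_{i1}=0$. Let $b\in K^r$ solve this instance of (S). Then
$$x_j\mapsto b_j\quad(j\ge2),\qquad y\mapsto\partial_1b_1$$
defines a $K$-homomorphism $\rho:A\to K$.

The two homomorphisms $\mathcal B(\rho)\circ e'$ and $e\circ\rho$ from $A$ to $\mathcal B(K)$ both lift $\rho$. By the choice of $b$, they agree on $K[x]$, and hence on $1/\Delta$. Since $\rho(G'(w))\ne0$, they also agree on $w$, by uniqueness in (H). So $\rho$ commutes with the operators, and $\rho(a)$ solves the system in $K$.

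**One variable.** Each instance of (S¹) is an instance of (S). Use a variable $x_\omega$ for each word $\omega$ of length $<m$, with $x_{\partial_1^{m-1}}$ listed first. Add the equations $\partial_ix_\omega=x_{\partial_i\omega}$ for words $\omega$ of length $<m-1$.

Conversely, let $\ell\ge2$, and take an instance of (S) in $r$ variables. Choose $m$ with $\ell^{m-1}\ge r$, and distinct words $\omega_1=\partial_1^{m-1},\omega_2,\dots,\omega_r$ of length $m-1$. Substitute $x_j=\omega_jx$. Require $\theta x=0$ for all words $\theta$ of length $m$ not of the form $\partial_i\omega_j$. The result is an instance of (S¹), and any solution of it yields a solution of the given instance of (S). This proves Theorem C. ∎

**Remark 4.2.** Theorem C repairs two things for $\mathrm{Fr}^n\text{-}\mathrm{DCF}_p$.

(a) The geometric axioms in [G, Remark 3.13] were justified there using the false theorem. They hold in e.c. fields, and they imply (S): replace $f$ by $f_0$ and take the base variety to be $\mathbb A^r$. So, together with strictness, they do axiomatize the theory.

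(b) One variable suffices once $\lambda_0$ is added to the language. Take $t$ with $\partial t=1$, and define the terms
$$\tau_1(X)=\lambda_0^{n+1}(\partial X),\qquad \tau_0(X)=\lambda_0\big(X-t\,\tau_1(X)^p\big).$$
The map $(\tau_0,\tau_1)$ sends $u^p+tv^p$ to $(u,v)$. Substituting distinct words of a fixed length in $\tau_0,\tau_1$ for the variables therefore turns (S) into a one-variable scheme with parameter $t$.

## 5. Proof of Theorem D

Now $\mathcal B$ is arbitrary.

### At least two operators

**Lemma 5.1.** *Let $L$ be a $\mathcal B$-field and $b\in L^\ell$. The rational function field $L(X)$ has a $\mathcal B$-field structure extending that of $L$, with $\partial_iX=b_i$ for all $i$.*

*Proof.* Extend $e$ to $L[X]\to\mathcal B(L(X))$ by $X\mapsto\xi=\iota(X)+(0,b)$. We must show that $e(G)$ is a unit for every nonzero $G\in L[X]$.

By (F3) for $L^{\rm alg}$, the subring $\mathcal B(L)\subseteq\mathcal B(L^{\rm alg})$ is integral over $\iota(L)$. Suppose that $e(G)$ lies in a maximal ideal of $\mathcal B(L(X))$, and pass to the residue field. The map $e$ sends the leading coefficient of $G$ to a unit. So the image of $\xi$ is algebraic over the image of $\iota(L)$. The same then holds for $\iota(X)=\xi-(0,b)$. This is impossible, since $\iota$ embeds the field $L(X)$ in the residue field. ∎

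Thus every $1$-e.c. $\mathcal B$-field satisfies
$$\forall b_1\dots b_\ell\ \exists x\ \bigwedge_i\partial_ix=b_i.\tag{3}$$
By induction on $m$, (3) implies that the map $x\mapsto(\theta x)_\theta$ is surjective, where $\theta$ ranges over the words of length $m$.

Let $\ell\ge2$. For any $r$, there are distinct words $\theta_1,\dots,\theta_r$ of the same length. Modulo (3),
$$\exists x_1\dots x_r\,\varphi(\bar u,x_1,\dots,x_r)\iff\exists x\,\varphi(\bar u,\theta_1x,\dots,\theta_rx).\tag{4}$$
Applying (4) in e.c. extensions shows that every $1$-e.c. field is e.c. If the model companion exists, it has $\forall\exists$ axioms. Rewriting them by (4) and adding (3) gives $\forall\exists^1$ axioms.

### One operator

Let $\ell=1$. We recall the short classification of this case (compare [GK, §2]). Write
$$\iota(x)\cdot(0,y)=(0,\mu(x,y)),\qquad (0,y)\cdot(0,y')=(0,\eta(y,y')),$$
where $\mu$ and $\eta$ are biadditive polynomials.

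We have $\mu(1,y)=y$ and $\mu(x,\mu(x',y))=\mu(xx',y)$. Comparing degrees in $y$ gives $\mu=c(x)y$. The polynomial $c$ is additive and multiplicative, with $c(1)=1$. So $c=x^q$, where $q=1$ or $q$ is a power of the positive characteristic. The identity $\eta(x^qy,y')=x^q\eta(y,y')$ and symmetry then give $\eta=\gamma yy'$ with $\gamma\in k$.

The $\mathcal B$-operators are therefore the additive maps that vanish on $k$ and satisfy
$$\partial(xy)=x^q\partial y+y^q\partial x+\gamma\,\partial x\,\partial y.$$
There are three cases.

- If $\gamma=0$ and $q>1$, then $\mathcal B$ is exceptional. Apply Theorem A to $k$ with the zero operator.
- If $\gamma=0$ and $q=1$, the operators are derivations. The axioms of Blum and Wood are $\forall\exists^1$, which gives both conclusions.
- If $\gamma\ne0$, put $\sigma(x)=x^q+\gamma\,\partial x$. Each of $\sigma$ and $\partial$ is a term in the other. The $\mathcal B$-fields are exactly the fields with an endomorphism $\sigma$ extending $x\mapsto x^q$ on $k$.

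It remains to treat the last case.

**Proposition 5.2.** *Every $1$-e.c. field with an endomorphism is e.c., and ACFA is $\forall\exists^1$-axiomatizable.*

The proof uses a generic linear combination, as in the classical primitive element theorems (see [P] for the history and for characteristic $0$). A dimension count avoids all questions of separability.

*Proof.* Let $(K,\sigma)$ be $1$-e.c. Then $K$ is algebraically closed and $\sigma$ is surjective. We can adjoin an element whose transforms are algebraically independent over $K$. So for every $N$, the set $\{(\sigma t,\dots,\sigma^Nt):t\in K\}$ is Zariski dense in $\mathbb A^N$. Taking products, the corresponding set for $t\in K^s$ is dense in $(\mathbb A^s)^N$.

As in Section 4, it suffices to solve a system $(x,\sigma x)\in W$, where $W\subseteq\mathbb A^{2s}$ is closed over $K$ and some extension contains a solution $a$.

The isomorphism $\sigma:K(a)\to K(\sigma a)$ extends to an automorphism of $F=K(a,\sigma a)^{\rm alg}$, since $F$ has the same transcendence degree over both fields. Replace the extension by $F$ with this automorphism. Put $m=\operatorname{trdeg}(F/K)$ and $N=2m+1$. Let $Z\subseteq(\mathbb A^s)^{N+1}$ be the locus of $(a,\sigma a,\dots,\sigma^Na)$ over $K$. Then $\dim Z\le m$.

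Let $D\subseteq(\mathbb A^s)^N$ be the Zariski closure of
$$\{(z_i-z'_{i-1})_{1\le i\le N}: z\in Z,\ z'\in Z^\sigma\}.$$
Then $\dim D\le2m$. Consider the set of pairs $(v,T)\in D\times(\mathbb A^s)^N$ such that $v_i\ne0$ and $T_i\cdot v_i=0$ for all $i$. Its dimension is at most
$$2m+N(s-1)<Ns.$$
So its projection to the $T$-coordinates is not dense. We can therefore choose $t\in K^s$ with the following property:
$$\text{if }v\in D\text{ and }\sigma^i(t)\cdot v_i=0\text{ for all }1\le i\le N,\text{ then some }v_i=0.\tag{5}$$

Define $\Lambda(z)=(\sigma^i(t)\cdot z_i)_{0\le i\le N}$. The set $\Lambda(Z)$ is constructible over $K$. Hence the condition
$$(y,\sigma y,\dots,\sigma^Ny)\in\Lambda(Z)$$
is a quantifier-free formula in one variable. It is satisfied by $t\cdot a\in F$, and so by some $b\in K$. As $K$ is algebraically closed, there is $z\in Z(K)$ with $\sigma^ib=\sigma^i(t)\cdot z_i$ for all $i$. Therefore
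$$\sigma^i(t)\cdot(z_i-\sigma z_{i-1})=0\qquad(1\le i\le N).$$

Since $\sigma z\in Z^\sigma$, (5) gives $z_i=\sigma z_{i-1}$ for some $i$. By the definition of $Z$, we have $(z_{i-1},z_i)\in W^{\sigma^{i-1}}$. Thus $\sigma^{1-i}(z_{i-1})$ solves the system in $K$, and $K$ is e.c.

For the second assertion, let $K$ satisfy all $\forall\exists^1$ consequences of ACFA. Then $K$ is algebraically closed and $\sigma$ is an automorphism. Any two models of ACFA containing such a field are elementarily equivalent over it [CH, Theorem 1.3].

Suppose that a quantifier-free formula $\varphi(\bar c,x)$ over $K$ is solvable in an extension. It is then solvable in every model of ACFA containing $K$. By compactness, there is a quantifier-free formula $\psi(\bar c,\bar c')$, true in $K$, such that ACFA proves
$$\forall\bar u\,\bar u'\ \exists x\,\big(\psi(\bar u,\bar u')\to\varphi(\bar u,x)\big).$$
This is a $\forall\exists^1$ sentence, so it holds in $K$. Thus $K$ is $1$-e.c., and by the first part it is a model of ACFA. ∎

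This completes the proof of Theorem D.

## References

[A] P. Achinger, *Wild ramification and $K(\pi,1)$ spaces*, Invent. Math. 210 (2017).

[ADH] M. Aschenbrenner, L. van den Dries, J. van der Hoeven, *The theory of maximal Hardy fields*, arXiv:2408.05232.

[B] L. Blum, Ph.D. thesis, Massachusetts Institute of Technology, 1968.

[BHKK] Ö. Beyarslan, D. M. Hoffmann, M. Kamensky, P. Kowalski, *Model theory of fields with free operators in positive characteristic*, Trans. Amer. Math. Soc. 372 (2019), 5991–6016.

[CH] Z. Chatzidakis, E. Hrushovski, *Model theory of difference fields*, Trans. Amer. Math. Soc. 351 (1999), 2997–3071.

[G] J. Gogolok, *Model theory of derivations of the Frobenius map revisited*, J. Symb. Log. 88 (2023), 1213–1229; arXiv:2105.06397.

[G2] J. Gogolok, *Existentially closed fields with operators in various categories*, arXiv:2606.17038.

[GK] J. Gogolok, P. Kowalski, *Operators coming from ring schemes*, arXiv:2008.08443.

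[IL] K. Ino, O. León Sánchez, *Separably differentially closed fields*, arXiv:2302.11319.

[K] P. Kowalski, *Derivations of the Frobenius map*, J. Symb. Log. 70 (2005), 99–110.

[Ke] K. Kedlaya, *More étale covers of affine spaces in positive characteristic*, J. Algebraic Geom. 14 (2005).

[MS] R. Moosa, T. Scanlon, *Model theory of fields with free operators in characteristic zero*, arXiv:1212.5838.

[P] G. Pogudin, *A primitive element theorem for fields with commuting derivations and automorphisms*, Selecta Math. 25 (2019).

[W] C. Wood, *The model theory of differential fields revisited*, Israel J. Math. 25 (1976), 331–352.
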